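# Emission of arbitrary dispersive waves from solitons in axially-varying optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changing the dispersion along an optical fiber is known to make a soliton radiate multiple, cascaded or polychromatic dispersive waves. Here we determine all the fields that such a fiber can produce, within the usual model with third-order dispersion and Raman scattering. We prove that, if the two dispersion profiles can be chosen freely, a soliton can be converted with any accuracy, in amplitude and phase, into every field allowed by energy conservation and spectral recoil, and into no other. A single fiber can moreover deliver independently prescribed fields for any finite list of launch powers. At low energy, pieces of three fixed fibers are sufficient.

## Introduction

A fundamental soliton of the nonlinear Schrödinger equation (NLSE) keeps its shape in an ideal fiber [1]. Near the zero-dispersion wavelength (ZDW), third-order dispersion makes it shed a dispersive wave [2] and recoil spectrally [3], while Raman scattering shifts it to the red [4]. Moving the ZDW along the fiber enriches this picture considerably. Kudlinski, Mussot, Conforti and Skryabin [5] reviewed experiments and simulations showing multiple [6,7], cascaded [8] and polychromatic [9] dispersive waves, the conversion of a dispersive wave into a soliton [10], and a dispersive wave continuum. Further spectra have been obtained by quasi-phase matching [11,12] and by numerical optimization of the longitudinal profile [13,14]. These works treat particular profiles or particular targets. To our knowledge, the set of all possible outputs has not been determined. In control theory, phase control [15] and transport [16] have recently led to global controllability of the periodic NLSE [17]. The controls there are external potentials, which in optics would be modulators synchronized with the pulse. A passive fiber provides no such potential.

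In this work, we find the complete set of fields that can be approached by varying the dispersion alone. The first section recalls the model and its two known constraints. The second one proves that there is no other constraint, and draws the consequences for dispersive waves. All the results are analytical.

## Constraints on the emission of a dispersive wave

This section fixes the notation and recalls the laws obeyed in every fiber, uniform or not.

### Propagation equation

We use the model of Ref. [5], with time measured in units of the input duration:

$$
\frac{\partial A}{\partial z}=-i\frac{\beta_2(z)}{2}\frac{\partial^2A}{\partial t^2}+\frac{\beta_3(z)}{6}\frac{\partial^3A}{\partial t^3}+\gamma X(A),\qquad X(u)=iu\,(R*|u|^2). \tag{1}
$$

Here $\gamma>0$ is fixed and $R=(1-f_R)\delta+f_Rh_R$, where $h_R$ is real and integrable, with integral one. The function $\tilde R(\xi)=\int R(t)e^{i\xi t}dt$ is bounded and continuous, with $\tilde R(0)=1$ and $\tilde R(-\xi)=\overline{\tilde R(\xi)}$. We treat two cases. In the *Kerr model*, $f_R=0$. In the *Raman model*, the gain is positive: $\mathrm{Im}\,\tilde R(\xi)>0$ for $\xi>0$.

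We write $u(t)=(2\pi)^{-1/2}\int\hat u(\omega)e^{-i\omega t}d\omega$. The spectrum of $X(u)$ is the four-wave mixing integral

$$
\mathcal X(\hat u)(\omega)=\frac{i}{2\pi}\iint\tilde R(\xi)\,\hat u(\omega_1)\overline{\hat u(\omega_2)}\hat u(\omega_3)\,d\xi\,d\eta, \tag{2}
$$

where $\omega_1=\omega-\xi$, $\omega_2=\omega-\xi-\eta$ and $\omega_3=\omega-\eta$.

Fields are compared in the Sobolev space $H^1$, with real scalar product $\langle u,v\rangle=\mathrm{Re}\int(1+\omega^2)\overline{\hat u}\hat v\,d\omega$ and norm $\|\cdot\|$. Convergence in this norm implies uniform convergence of the complex envelope. Since $H^1$ is an algebra, $X$ is a bounded cubic map on it.

A *pulse* is a nonzero Schwartz function, for instance a fundamental soliton or a chirped Gaussian. A *fiber* is a length $L$ with two smooth real profiles $\beta_2,\beta_3$ on $[0,L]$, of unrestricted sign and size. Its *output* is $A(L)$. The existence of the $H^1$ solution on $[0,L]$ is part of each construction below.

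### Energy and spectral recoil

The energy (physically, the photon number) and the first spectral moment are

$$
E(u)=\int|\hat u|^2d\omega,\qquad M(u)=\int\omega|\hat u|^2d\omega. \tag{3}
$$

Both are bounded in modulus by $\|u\|^2$. Let $\mathsf e(u)$ and $\mathsf m(u)$ be the fields with spectra $\hat u/(1+\omega^2)$ and $\omega\hat u/(1+\omega^2)$. Then

$$
E(u+n)=E(u)+2\langle\mathsf e(u),n\rangle+E(n),\qquad M(u+n)=M(u)+2\langle\mathsf m(u),n\rangle+M(n). \tag{4}
$$

With $I=|u|^2$, we have $\langle\mathsf e(u),X(u)\rangle=0$ and

$$
2\langle\mathsf m(u),X(u)\rangle=\int(R*I)\,\partial_tI\,dt=-D(u),\qquad D(u)=\int\xi\,\mathrm{Im}\,\tilde R(\xi)\,|\hat I(\xi)|^2d\xi. \tag{5}
$$

Dispersion changes neither $E$ nor $M$, so $dE/dz=0$ and $dM/dz=-\gamma D(A)$. In the Kerr model $D=0$, which is the recoil law [3]. In the Raman model $D(u)>0$ for $u\neq0$, which is the self-frequency shift [4]. We therefore call $w\in H^1$ *admissible for $u$* if

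$$
E(w)=E(u)\quad\text{and}\quad
\begin{cases}M(w)=M(u)&\text{(Kerr model)},\\ M(w)\le M(u)&\text{(Raman model)}.\end{cases} \tag{6}
$$

Every limit of outputs is admissible for the input.

## Generation of prescribed dispersive waves in axially-varying optical fibers

Our main result is the converse of this last statement.

**Theorem 1.** *Let $u_0$ be a pulse, let $w$ be admissible for $u_0$, and let $\varepsilon>0$. There is a fiber in which the solution of Eq. (1) with $A(0)=u_0$ satisfies $\|A(L)-w\|<\varepsilon$. Near each end of the fiber, $\beta_2$ and $\beta_3$ can be given any prescribed constant values. The $H^1$ closure of the set of outputs is thus exactly the set (6).*

The proof occupies the next four subsections. We first describe the elementary operations of a fiber and show that they can write any spectral phase. We then show that only $E$ and $M$ can block the resulting four-wave mixing. Finally, we examine the attainable field closest to the target.

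### Axially-varying fibers as paths

For $p=(p_2,p_3)\in\mathbb R^2$, let $U_p$ multiply the spectrum by $\exp[i(p_2\omega^2/2+p_3\omega^3/6)]$. These maps form a strongly continuous group of isometries of $H^1$. Set $\tau=\gamma z$, and let $p(\tau)=\int_0^z(\beta_2,\beta_3)\,dz'$ be the accumulated dispersion. With $A=U_{p(\tau)}v$, Eq. (1) becomes an ordinary differential equation in $H^1$:

$$
\frac{dv}{d\tau}=X_{p(\tau)}(v),\qquad X_p(v)=U_{-p}X(U_pv). \tag{7}
$$

A fiber is thus a smooth path starting at the origin. Limits of paths will be handled by a standard stability estimate.

**Lemma 1.** *Let $Y_j(\tau,\cdot)$ be vector fields on a Banach space, measurable in $\tau$, vanishing at $0$, and Lipschitz on bounded sets uniformly in $j$ and $\tau$. Let $v$ be continuous on $[0,T]$, and suppose that*

$$
\rho_j=\sup_{\tau\le T}\Big\|v(\tau)-v(0)-\int_0^\tau Y_j(\tau',v(\tau'))\,d\tau'\Big\|\to0 .
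$$

*Then for large $j$ the solution of $v_j'=Y_j(\tau,v_j)$, $v_j(0)=v(0)$, exists on $[0,T]$, and $v_j\to v$ uniformly.*

*Proof.* As long as $\|v_j-v\|\le1$, Gronwall's inequality gives $\|v_j-v\|\le\rho_je^{\Lambda T}$, where $\Lambda$ is a common Lipschitz constant. For large $j$ this is less than $1$, so the solution and the estimate extend up to $T$. ∎

The flow of $X$ is the self-phase modulation $N_su=u\exp(isR*|u|^2)$. Let $G$ be the set of finite products of the maps $U_p$ and $N_s$ with $s\ge0$, and let $S$ be the closure of $Gu_0$ in $H^1$. Each element of $G$ is continuous and maps pulses to pulses. In particular, it maps $S$ into $S$.

**Lemma 2.** *(a) Every element of $S$ is a limit of outputs of fibers with prescribed constant dispersion near their ends.*

*(b) Let $y\mapsto p(y)$ be continuous, and let $\chi\ge0$ be smooth with compact support. If $v'=\int\chi(y)X_{p(y)}(v)\,dy$ on $[0,1]$ and $v(0)\in Gu_0$, then $v(1)\in S$.*

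*Proof.* (a) Any $g\in G$ can be written as $U_{p_*}\prod_lU_{-p_l}N_{s_l}U_{p_l}$. By continuity we may assume $T=\sum s_l>0$. Then $gu_0=U_{p_*}v(T)$, where $v$ solves Eq. (7) for a piecewise constant path. This path is the almost everywhere limit of smooth paths from $0$ to $p_*$ with prescribed constant velocities near their ends. By dominated convergence, Lemma 1 applies.

(b) Cut $[0,1]$ into $j$ equal cells. Cut an interval containing the support of $\chi$ into $j$ equal pieces, with centers $y_l$ and $\chi$-masses $s_l$, and put $T=\sum s_l$. In each cell, apply the fields $TX_{p(y_l)}$ in turn, during fractions $s_l/T$ of the cell. The final state lies in $Gu_0$. Since $X_{p(y)}(v(\tau))$ is uniformly continuous in $(y,\tau)$ on compact sets, $\rho_j\to0$, and Lemma 1 concludes. ∎

It remains to show that $S$ contains every admissible field.

### Writing of a spectral phase

Under strong dispersion management, the averaged nonlinearity [18] is known to reduce, at leading logarithmic order, to a spectral phase proportional to $|\hat u(\omega)|^2$ [19,20]. We make this effect frequency selective. After a large third-order dispersion $B$ has accumulated, the pulse is stretched everywhere except at the frequency $y$ where the accumulated group-velocity dispersion vanishes. Self-phase modulation then acts mainly at $y$, and varying $\beta_2$ scans $y$ across the spectrum.

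Let $\Phi_\theta$ denote multiplication of the spectrum by $e^{i\theta(\omega)}$.

**Lemma 3.** *$\Phi_\theta S\subset S$ for every real measurable function $\theta$.*

*Proof.* Fix $\chi$ as in Lemma 2 and, for $B\ge3$, set

$$
Y_B=\frac{B}{2\ln B}\int\chi(y)\,X_{(-By,\,B)}\,dy .
$$

For the phase $\varphi(\omega)=B(\omega^3/6-y\omega^2/2)$, we have exactly

$$
\varphi(\omega_1)-\varphi(\omega_2)+\varphi(\omega_3)-\varphi(\omega)=B\xi\eta\,(y-\sigma),\qquad\sigma=\omega-\frac{\xi+\eta}{2}.
$$

Define $K_\sigma(s)=\int\chi(y)e^{is(y-\sigma)}dy$. Then $|K_\sigma(s)|\le K_*(s)=C(1+|s|)^{-3}$ and $\int K_\sigma\,ds=2\pi\chi(\sigma)$. By Eq. (2), the spectrum of $Y_B(u)$ is

$$
\frac{i}{4\pi\ln B}\iint BK_\sigma(B\xi\eta)\,\tilde R(\xi)\,\hat u(\omega_1)\overline{\hat u(\omega_2)}\hat u(\omega_3)\,d\xi\,d\eta. \tag{8}
$$

*Uniform bound.* We work in the Banach space $W$ with norm $\|u\|_W=\operatorname{ess\,sup}\,(1+\omega^2)|\hat u|$, which embeds continuously in $H^1$. Put $\nu_l=(1+\omega_l^2)^{-1}$. Since $\omega=\omega_1-\omega_2+\omega_3$,

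$$
\Gamma:=(1+\omega^2)\nu_1\nu_2\nu_3\le3(\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3).
$$

Hence $\Gamma\le9$, and both $\int\Gamma\,d\eta$ and $\int\Gamma\,d\xi$ are at most $9\pi$. Let $0<\delta\le1$. Where $|\eta|\ge\delta$, we use $K_*(B\xi\eta)\le K_*(B\delta\xi)$ and integrate first in $\eta$. The region $|\xi|\ge\delta$ is symmetric. This gives, uniformly in $\omega$ and $B$,

$$
\iint_{\max(|\xi|,|\eta|)\ge\delta}BK_*(B\xi\eta)\,\Gamma\,d\xi\,d\eta\le\frac C\delta. \tag{9}
$$

On the remaining square, the substitution $s=B\xi\eta$ gives, for any bounded $f$,

$$
\iint_{|\xi|,|\eta|<\delta}Bf(B\xi\eta)\,d\xi\,d\eta=2\int_{|s|<B\delta^2}f(s)\ln\frac{B\delta^2}{|s|}\,ds. \tag{10}
$$

With $\delta=1$ and $f=K_*$, Eqs. (9) and (10) show that the trilinear form in Eq. (8) is bounded on $W$ uniformly in $B$. The fields $Y_B$ are therefore uniformly Lipschitz on bounded sets of $W$.

*Limit.* Take $u\in Gu_0$ and set $\hat v(\tau)=\hat u\exp(i\tau\chi|\hat u|^2)$ for $0\le\tau\le1$. This family is bounded in the Schwartz class. In $Y_B(v)$, the exterior of the square contributes $O(1/(\delta\ln B))$ in $W$, by Eq. (9). Inside the square we have $|K_\sigma(s)-K_\omega(s)|\le\delta|s|K_*(s)$ and

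$$
(1+\omega^2)\,\Big|\tilde R(\xi)\hat v(\omega_1)\overline{\hat v(\omega_2)}\hat v(\omega_3)-|\hat v(\omega)|^2\hat v(\omega)\Big|\le\epsilon(\delta),
$$

where $\epsilon(\delta)\to0$ as $\delta\to0$, uniformly in $\omega$ and $\tau$. By Eq. (10), these two replacements cost at most $C(\delta+\epsilon(\delta))$ in $W$. What is left is

$$
\frac{i|\hat v|^2\hat v}{2\pi\ln B}\int_{|s|<B\delta^2}K_\omega(s)\ln\frac{B\delta^2}{|s|}\,ds,
$$

which tends to $i\chi|\hat v|^2\hat v$ in $W$, by dominated convergence with the bound $K_*$. Letting $B\to\infty$ and then $\delta\to0$, we obtain $\sup_\tau\|Y_B(v)-v'\|_W\to0$.

By Lemma 1, the flow of $Y_B$ started at $u$ exists on $[0,1]$ for large $B$ and converges to $v$. By Lemma 2(b), $v(1)\in S$.

*Arbitrary phase.* We may assume $0\le\theta<2\pi$. Choose smooth compactly supported $\chi_j\ge0$ converging to $\theta/|\hat u|^2$ almost everywhere on $\{\hat u\ne0\}$. Dominated convergence gives $\Phi_\theta u\in S$. Since $\Phi_\theta$ is an isometry, this extends from $Gu_0$ to $S$. ∎

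### Directions forbidden to four-wave mixing

By Lemma 3, each $u\in S$ can be moved within $S$ along the curves $\Phi_{s\theta}u$, $s\in\mathbb R$, and $\Phi_{-\theta}N_s\Phi_\theta u$, $s\ge0$. We now identify the directions $n$ in which none of these curves advances.

**Lemma 4.** *Let $u,n\in H^1$, with $u\neq0$ and with $\hat n\ne0$ almost everywhere on $Z=\{\hat u=0\}$. Suppose that, for every bounded real measurable $\theta$,*

$$
\Big\langle n,\frac{d}{ds}\Phi_{s\theta}u\Big|_{s=0}\Big\rangle=0,\qquad\langle n,\Phi_{-\theta}X(\Phi_\theta u)\rangle\le0. \tag{11}
$$

*Then $n=c\,\mathsf e(u)+d\,\mathsf m(u)$ for some real $c$ and $d$. In the Raman model, $d\ge0$.*

*Proof.* Put $q=(1+\omega^2)\hat n$ and, for bounded measurable $\mu$,

$$
F(\mu)=\mathrm{Re}\int\overline{\mu q}\;\mathcal X(\mu\hat u)\,d\omega. \tag{12}
$$

As a triple integral, this converges absolutely, because $H^1$ is an algebra and its norm depends only on $|\hat u|$. By hypothesis, $F(\mu)\le0$ when $|\mu|=1$.

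*From phases to filters.* If $|\mu|\le1$, write $\mu=(\mu_++\mu_-)/2$ with $|\mu_\pm|=1$. Cut the frequency axis into cells of length $h$. On each cell, choose $\mu_+$ or $\mu_-$ by an independent fair coin, and call the result $\mu_h$. For almost every $(\omega,\xi,\eta)$, the four frequencies $\omega,\omega_1,\omega_2,\omega_3$ lie in different cells once $h$ is small. The expectation of the integrand of $F(\mu_h)$ then equals the integrand of $F(\mu)$. By dominated convergence, $F(\mu)=\lim_{h\to0}\mathbb E\,F(\mu_h)\le0$. By homogeneity, $F(\mu)\le0$ for every bounded $\mu$.

*Absence of spectral gaps.* The values of $\mu$ on $Z$ do not affect $\mu\hat u$. They enter Eq. (12) linearly and are unrestricted. As $q\neq0$ on $Z$, it follows that $\mathcal X(\mu\hat u)=0$ almost everywhere on $Z$, for every bounded $\mu$.

Suppose that $Z$ has positive measure. The essential supports of $Z$ and of its complement are closed and nonempty, and they cover $\mathbb R$. They therefore share a point $x$. Let $J$ be an interval centered at $x$, so short that $\mathrm{Re}\,\tilde R>0$ on $J-J$, and let $P=J\setminus Z$. The indicator of $P\cap\{|\hat u|>1/j\}$ has the form $\mu\hat u$. Letting $j\to\infty$, we find $\mathcal X(1_P)=0$ almost everywhere on $Z$. However,

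$$
\mathrm{Im}\,\mathcal X(1_P)(\omega)=\frac1{2\pi}\int\mathrm{Re}\,\tilde R(\xi)\;1_P(\omega-\xi)\;|P\cap(P+\xi)|\,d\xi .
$$

The integrand is nonnegative, and the measure $|P\cap(P+\xi)|$ is positive for small $\xi$. Since $P$ has positive measure in every neighborhood of $x$, the integral is positive for all $\omega$ near $x$. This contradicts the choice of $x$, so $Z$ has measure zero.

*A pump and two sidebands.* The first condition in Eq. (11) now gives $q=r\hat u$, with $r$ real and measurable. With $f=\mu\hat u$, we have $F=\mathrm{Re}\int r\bar f\,\mathcal X(f)\,d\omega$. Let $P_j=\{|\hat u|>1/j,\ |r|\le j\}$. Call a frequency *regular* if it belongs to some $P_j$ and is a Lebesgue point of all the functions $1_{P_j}$ and $r1_{P_j}$. Almost every frequency is regular.

Take three regular frequencies $x_l=x+l\Omega$, $l=0,\pm1$, with $\Omega>0$, and a set $P_j$ containing them. Write $r_l=r(x_l)$. Let $f$ equal a complex constant $a_l$ on $P_j\cap[x_l-h,x_l+h]$ and vanish elsewhere. After each interval is rescaled to $[-1,1]$, the bounded functions $f$ and $rf$ converge in measure to $a_l$ and $r_la_l$ as $h\to0$. Hence $h^{-3}F$ tends to a fixed positive multiple of

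$$
\sum_lr_l\,\mathrm{Re}(\bar a_lb_l),\qquad b_l=i\sum_{l_1-l_2+l_3=l}\tilde R\big((l-l_1)\Omega\big)\,a_{l_1}\bar a_{l_2}a_{l_3}.
$$

This sum is therefore nonpositive. By energy conservation $\sum_l\mathrm{Re}(\bar a_lb_l)=0$, so we may replace $r_l$ by $r_l-r_0$.

Set $a_0=1$ and $\zeta=a_1+\bar a_{-1}$. To first order in the sidebands,

$$
b_1=i\big(a_1+\tilde R(\Omega)\zeta\big),\qquad b_{-1}=i\big(a_{-1}+\overline{\tilde R(\Omega)\zeta}\big).
$$

The leading, quadratic part of the sum must be nonpositive:

$$
(r_1-2r_0+r_{-1})\,\mathrm{Re}\big(i\tilde R(\Omega)\zeta\bar a_1\big)+(r_{-1}-r_0)\,\mathrm{Im}\,\tilde R(\Omega)\,|\zeta|^2\le0. \tag{13}
$$

Here $\zeta$ and $a_1$ are independent complex numbers, and the first term is linear in $a_1$. Thus $r_1-2r_0+r_{-1}=0$ whenever $\tilde R(\Omega)\ne0$. In particular, this holds for $0<\Omega<\Omega_0$, with some fixed $\Omega_0>0$.

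*Conclusion.* Given a bounded interval, choose $j$ so large that the points within $\Omega_0$ of it that are irregular or have $|r|>j$ form a set of measure less than $\Omega_0$. For each regular $x$ in the interval, there is $\Omega\in(0,\Omega_0)$ such that both $x\pm\Omega$ avoid this set. Hence $|r(x)|\le j$, and $r$ is locally essentially bounded. Dividing its vanishing second difference by $\Omega^2$ and letting $\Omega\to0$ gives $r''=0$ as a distribution. So $r=c+d\omega$, which is the stated form of $n$. Finally, Eq. (5) and Eq. (11) with $\theta=0$ give $d\,D(u)\ge0$. ∎

### Transformation of a soliton into a prescribed field

We can now prove Theorem 1. Studying an attainable set through its normals is a method of nonsmooth analysis, used for infinite-dimensional controllability by Ledyaev [21]. We need one external result, Asplund's theorem [22]: a continuous convex function on a Hilbert space is Fréchet differentiable on a dense $G_\delta$ set.

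**Lemma 5.** *For each $u_*\in S$ there is $\rho>0$ such that $S$ contains every $w$ that is admissible for $u_*$ and satisfies $\|w-u_*\|<\rho$.*

*Proof.* Since $u_*\neq0$, the fields $\mathsf e(u_*)$ and $\mathsf m(u_*)$ are linearly independent. By continuity, there are $C$ and $\rho$, with $C\rho\le1$, such that

$$
|c|+|d|\le C\,\|c\,\mathsf e(u)+d\,\mathsf m(u)\|\qquad\text{for all real }c,d\text{ and all }\|u-u_*\|<2\rho. \tag{14}
$$

Let $w$ be as in the statement, and fix $\kappa,\epsilon>0$. For $w'\in H^1$, consider

$$
Q(u)=\|u-w'\|^2+\kappa\Delta(u)^2,\qquad\Delta(u)=\max\{M(w)-M(u),0\}.
$$

The second term penalizes an excessive red shift. In the Kerr model it vanishes on $S$.

*Choice of $w'$.* The function

$$
\Psi(w')=\|w'\|^2-\inf_SQ=\sup_{u\in S}\big[2\langle w',u\rangle-\|u\|^2-\kappa\Delta(u)^2\big]
$$

is convex and bounded above by $\|w'\|^2$, hence continuous. If $u_j\in S$ minimizes $Q$ within $\epsilon_j\to0$, then for every $h\in H^1$,

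$$
2\langle h,u_j\rangle\le\Psi(w'+h)-\Psi(w')+\epsilon_j .
$$

At a point of Fréchet differentiability, taking $\|h\|=\sqrt{\epsilon_j}$ shows that $2u_j\to\nabla\Psi(w')$. Thus $Q$ attains its minimum on $S$ for a dense $G_\delta$ set of $w'$.

The fields whose spectrum is nonzero almost everywhere are also dense. They form a $G_\delta$ set, because for each $j$ the fields whose spectrum vanishes on a subset of $[-j,j]$ of measure at least $1/j$ form a closed set. By Baire's theorem, we can choose $w'$ in both $G_\delta$ sets. We take it so close to $w$ that $\|w'-u_*\|<\rho$ and that $\|w'-w\|$, $|E(w')-E(w)|$ and $|M(w')-M(w)|$ are all less than $\epsilon$.

*The minimizer.* Let $u$ minimize $Q$ on $S$, and put $n=w'-u$. From $Q(u)\le Q(u_*)<\rho^2$ we get

$$
\|n\|<\rho,\qquad\Delta(u)<\rho/\sqrt\kappa,\qquad\|u-u_*\|<2\rho .
$$

The gradient of $Q$ at $u$ is $-2n'$, where $n'=n+2\kappa\Delta(u)\mathsf m(u)$. Differentiating $Q$ along the two families of curves of the previous subsection shows that $n'$ satisfies Eq. (11). Where $\hat u=0$, its spectrum equals $\hat w'$, which is nonzero almost everywhere.

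Lemma 4, applied to $n'$, therefore gives $n=c\,\mathsf e(u)+d\,\mathsf m(u)$, with $d\ge0$ in the Raman model if $\Delta(u)=0$. In all cases, $d\,[M(w)-M(u)]\le|d|\,\Delta(u)$. Using $E(u)=E(w)$ and Eqs. (4) and (14), we find

$$
\begin{aligned}
2\|n\|^2&=c\,[E(w')-E(u)-E(n)]+d\,[M(w')-M(u)-M(n)]\\
&\le C\|n\|\,\big(\epsilon+\Delta(u)+\|n\|^2\big).
\end{aligned}
$$

Since $C\|n\|\le1$, this yields $\|n\|\le C(\epsilon+\rho/\sqrt\kappa)$. Letting $\epsilon\to0$ and $\kappa\to\infty$ shows that $w$ is at distance zero from the closed set $S$. ∎

*Proof of Theorem 1.* Join the two power spectra by the continuous path

$$
\hat w_\lambda=\sqrt{(1-\lambda)|\hat u_0|^2+\lambda|\hat w|^2},\qquad0\le\lambda\le1 .
$$

For $\lambda'\ge\lambda$, the field $w_{\lambda'}$ is admissible for $w_\lambda$. By Lemma 3, $w_0\in S$. Since $S$ is closed, there is a largest $\lambda$ with $w_\lambda\in S$, and Lemma 5 forces it to be $1$. Lemma 3 then restores the phase of $\hat w$, so $w\in S$. Lemma 2(a) provides the fiber. ∎

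### Emission of multiple, cascaded and polychromatic dispersive waves

Let $u_0$ be a soliton centered at $\omega=0$. Theorem 1 allows any number of spectral lines, or a continuum of any shape, with any phases and with or without a surviving soliton. Only the two scalar conditions (6) have to be met. Three further consequences follow.

*Cascades.* Let $w_1,\dots,w_k$ be pulses, each admissible for the preceding one, with $w_1$ admissible for $u_0$. Then a single fiber takes the field within $\varepsilon$ of each of them in turn. Indeed, we design the sections from the last to the first, with matching end values. Each section is made accurate enough for the following ones, which depend continuously on their input. A soliton can, for example, be turned into a prescribed continuum and then into a soliton again.

*Optimal conversion efficiency.* Suppose that the target spectrum must lie above $-\Omega_r<0$, and that a fraction $\phi$ of its energy lies above $\Omega_b>0$. Equation (6) requires $\phi\Omega_b-(1-\phi)\Omega_r\le0$. Two narrow lines with $M=0$ come arbitrarily close to equality, and Theorem 1 shows that they can be generated. Hence

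$$
\sup\phi=\frac{\Omega_r}{\Omega_r+\Omega_b},
$$

with or without Raman scattering. The upper bound set by recoil is therefore the exact limit of the model.

*Conversion in the energy norm.* If the error is measured in $L^2$, then every $w\in L^2$ with $E(w)=E(u_0)$ is a limit of outputs. It suffices to treat band-limited $w$ with $M(w)\ne0$. We add to $\sqrt{1-\delta}\,w$ a narrow line of energy $\delta E(u_0)$ and mean frequency $-(1-\delta)M(w)/(\delta E(u_0))$. For small $\delta$ the two spectra are disjoint, so the sum is admissible, and it tends to $w$ in $L^2$ as $\delta\to0$.

### Generation of independent outputs at several launch powers

In Ref. [5], the same fiber emits cascaded dispersive waves at a peak power of 75 W and a continuum at 380 W. We now show that the responses at different powers can be prescribed independently.

**Theorem 2.** *Let $u^1,\dots,u^k$ be either (a) fundamental solitons of distinct durations, or (b) distinct positive multiples $\alpha_ju$ of one hyperbolic secant or Gaussian pulse $u$, possibly with a linear chirp. Let $w^j$ be admissible for $u^j$, and let $\varepsilon>0$. Then there is a single fiber that takes each $u^j$, launched alone, within $\varepsilon$ of $w^j$.*

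*Proof.* Let $G$ act identically on all components of $\mathbf u=(u^1,\dots,u^k)$, and let $S$ now be the closure of $G\mathbf u$ in $(H^1)^k$. Call a list $\mathbf v$ *free* if, for almost every $\omega$, the numbers $|\hat v^j(\omega)|^2$ are linearly independent over $\mathbb Q$. Below, $(l_j)$ denotes a nonzero integer vector.

*The list $N_{s_0}\mathbf u$ is free for some $s_0\ge0$.* In case (a), the power spectra are analytic and have distinct exponential decay rates. Each combination $\sum l_j|\hat u^j|^2$ thus has isolated zeros, and $s_0=0$ works.

In case (b), $\hat u$ is analytic, hence nonzero almost everywhere. Fix $\omega$ with $\hat u(\omega)\neq0$, and put $\Xi(s)=|\widehat{N_su}(\omega)|^2$. The function $R*|u|^2$ is bounded, analytic and nonconstant. So $\Xi$ extends to an entire function, and $\Xi(s)\to0$ as $s\to+\infty$ by the Riemann–Lebesgue lemma. As $\Xi(0)\ne0$, infinitely many of its Taylor coefficients $\Xi_m$ are nonzero. Now

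$$
\sum_jl_j\,\big|\widehat{N_su^j}(\omega)\big|^2=\sum_jl_j\,\alpha_j^2\,\Xi(\alpha_j^2s)
$$

has Taylor coefficients $\Xi_m\sum_jl_j\alpha_j^{2m+2}$, and the last sum is nonzero for large $m$. The zeros in $s$ are therefore isolated. By Fubini's theorem, almost every $s_0>0$ works.

*Free lists are dense in $G\mathbf u$.* For $g\in G$, let $g_\lambda$ be obtained by replacing each factor $N_s$ with $N_{\lambda s}$, and set $\mathbf v_\lambda=g_\lambda N_{(1-\lambda)s_0}\mathbf u$. Then $\mathbf v_0$ is free and $\mathbf v_1=g\mathbf u$. The elements of $W$ with continuous spectrum form a Banach space on which multiplication, conjugation, convolution with $R$ and each $U_p$ are bounded. On this space, $(s,u)\mapsto N_su$ is an everywhere convergent power series. Thus $\sum l_j|\hat v^j_\lambda(\omega)|^2$ is real analytic in $\lambda$. For almost every $\omega$, it is nonzero at $\lambda=0$. By Fubini's theorem, $\mathbf v_\lambda$ is free for almost every $\lambda\in[0,1]$, and we let $\lambda\to1$.

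*Phases can be written independently.* Let $\mathbf v\in G\mathbf u$ be free. The proof of Lemma 3 uses the same paths for all components, so $S$ contains the list with spectra $\hat v^j\exp(i\chi|\hat v^j|^2)$. By dominated convergence, this holds for every finite measurable $\chi\ge0$.

Fix measurable phases $\theta_j$ and a tolerance. By Kronecker's theorem, for almost every $\omega$ some positive rational $\chi(\omega)$ makes all the numbers $\chi|\hat v^j|^2$ agree with $\theta_j$ modulo $2\pi$, within that tolerance. Taking the first such rational in a fixed enumeration makes $\chi$ measurable. Hence $(\Phi_{\theta_j}v^j)_j\in S$. By density, $S$ is invariant under independent phases on its components.

*Conclusion.* We repeat the proof of Lemma 5 in $(H^1)^k$, with $Q$ summed over the components. The first condition in Eq. (11) holds for each component. The second becomes $\sum_jF_j(\mu_j)\le0$, for independently chosen $\mu_j$ of modulus one. The coin-tossing argument extends this to $|\mu_j|\le1$. Setting all but one of the $\mu_j$ to zero gives Eq. (11) for each component separately. Lemma 4, the estimate of $\|n\|$ and the path $w_\lambda$ then apply componentwise. The smooth paths of Lemma 2(a) do not depend on the input, so they provide a common fiber. ∎

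### Realization with three fixed fibers

The profiles in Theorem 1 may involve large dispersion. This can be traded for a lower pulse energy.

**Corollary.** *Take three uniform fibers with positive nonlinear parameters and the same response $R$, whose points $(\beta_2,\beta_3)$ span a triangle with the origin in its interior. Let $u_0$, $w$ and $\varepsilon$ be as in Theorem 1. For every sufficiently small $\alpha>0$, a finite concatenation of pieces of these fibers takes $\alpha u_0$ within $\alpha\varepsilon$ of $\alpha w$.*

*Proof.* The field $A/\alpha$ is described by Eq. (7) with $\tau=\alpha^2\int\gamma\,dz$. The three fibers correspond to the path velocities $(\beta_2,\beta_3)/(\alpha^2\gamma)$. For small $\alpha$, the triangle of these velocities contains all the velocities of the smooth path given by Theorem 1. Each chord of that path can then be replaced with three segments of the same total duration. As the chords shrink, the resulting polygons converge uniformly to the path and have the same endpoint. Lemma 1 concludes. ∎

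The same proof applies to Theorem 2.

At fixed energy, Theorem 1 would be false in the Raman model if the profiles had a fixed bound. Indeed, let $w\ne u_0$ be admissible with $M(w)=M(u_0)$. By Eq. (7), $A(z)\to u_0$ as $z\to0$, uniformly over all profiles obeying the bound. So there is $z_0>0$ up to which $\|A-u_0\|<\|w-u_0\|/2$ and $D(A)>D(u_0)/2$. Fibers shorter than $z_0$ stay away from $w$, and longer ones lower $M$ by at least $\gamma z_0D(u_0)/2$.

Third-order dispersion cannot be dropped either. In the Kerr model with $\beta_3=0$, an even input remains even.

## Conclusion and perspectives

In the model of Eq. (1), energy conservation and spectral recoil are the only restrictions on what an axially-varying fiber can make from a soliton. Multiple, cascaded and polychromatic spectra are particular members of the set (6), and every member of this set can be approached, in amplitude and phase. This remains true when several launch powers are given different targets in the same fiber.

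These are existence results. They give no bound on the length or the dispersion needed for a given accuracy, and the conversion uses general four-wave mixing, not only the Cherenkov resonance. Loss, self-steepening and dispersion beyond third order are absent from Eq. (1), and they will restrict real devices. Two questions remain open: how the cost of a design grows with its accuracy, and whether, in the Kerr model, three fixed fibers suffice at every energy.
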